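\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[text={6.5in,9in},centering,letterpaper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\LL{\mathbb{L}}
\def\R{\mathcal{R}}
\def\X{\mathcal{X}}
\def\D{\mathcal{D}}
\def\sU{\mathscr{U}}
\def\sV{\mathscr{V}}
\def\p{\partial}
\def\Spinc{\mathrm{Spin}^c}

\title{Heegaard Floer correction terms of spliced homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We sharpen the inequality of Karakurt, Lidman and Tweedy for the $d$-invariant of a homology sphere glued from two knot exteriors. For knots in $S^3$ we replace it by an equality, for all knots and all gluings. The $d$-invariant is additive for every gluing outside an explicit list. For the gluings on the list, which include the splice, it is read off from a few filtered pieces of the knot Floer complexes and their tensor product.
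\end{abstract}

\maketitle

\section{Introduction}

Heegaard Floer homology assigns to a homology sphere $Y$ an even integer $d(Y)$, the \emph{correction term} of Ozsv\'ath and Szab\'o \cite{OS03}. It is a homology cobordism invariant, it changes sign with the orientation, and it is additive under connected sum. This article concerns its behavior when two homology spheres are joined along a torus rather than a sphere. We work over $\F=\Z/2\Z$ and place the top of $HF^-(S^3)$ in degree $0$, so that $d(Y)$ is the top degree of a non-torsion class in the $\F[U]$-module $HF^-(Y)$.

The group $\widehat{HF}$ of such a gluing has been studied by Eftekhary \cite{Eft} and Hedden--Levine \cite{HL}, among others. Zemke \cite{Z1} showed that for knots in $S^3$ the whole of $HF^-$ is determined by the two knot Floer complexes. His answer is a completed tensor product of bimodules, and it does not say where the non-torsion classes are. The general estimate for $d$ is due to Karakurt, Lidman and Tweedy \cite{KLT}, and we begin by recalling it.

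For $k=1,2$, let $K_k$ be a knot in a homology sphere $Y_k$, with meridian $\mu_k$ and longitude $\lambda_k$, and write $Y_k(K_k;r)$ for its $r$-surgery. By \cite[Lemma 1]{Gordon}, the gluings of the two exteriors which produce homology spheres are those with
\begin{equation}\label{eq:gluing}
\mu_1+n_1\lambda_1=\pm\lambda_2,\qquad \mu_2+n_2\lambda_2=\pm\lambda_1,
\end{equation}
where $n_1,n_2\in\Z$ and the two signs agree. Changing the sign amounts to reversing $K_1$, which affects none of our formulas, so we write $Y(n_1,n_2)$ for either manifold. The \emph{splice} is $Y(0,0)$. In general $Y(n_1,n_2)$ is the splice of the manifolds $M_k=Y_k(K_k;1/n_k)$ along the cores $J_k$ of the surgeries. Theorem 1.1 of \cite{KLT} states that
\begin{equation}\label{eq:KLT}
\sum_{k=1}^2 d\big(Y_k(K_k;\tfrac1{n_k+1})\big)\le d(Y(n_1,n_2))\le \sum_{k=1}^2 d\big(Y_k(K_k;\tfrac1{n_k-1})\big).
\end{equation}

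Our first result makes \eqref{eq:KLT} the first of an infinite family of inequalities. For a knot $J$ in a homology sphere $M$ and an integer $q\ge1$, label the $\Spinc$ structures on $M(J;q)$ by $s\in\Z/q$ in the standard way (see Section~\ref{s:surgery}). Let $O$ be the unknot and $-J\subset -M$ the mirror, and set
\[
\delta_q(J)=\max_{s\in\Z/q}\big\{d(M(J;q),s)-d(S^3(O;q),s)\big\},\qquad \delta_{-q}(J)=-\delta_q(-J).
\]

\begin{theorem}\label{thm:ineq}
For every $q\ge1$, and for $(k,l)$ equal to $(1,2)$ or $(2,1)$,
\[
\delta_q(J_k)+d\big(Y_l(K_l;\tfrac1{n_l+q})\big)\le d(Y(n_1,n_2))\le\delta_{-q}(J_k)+d\big(Y_l(K_l;\tfrac1{n_l-q})\big).
\]
\end{theorem}

The case $q=1$ is \eqref{eq:KLT}. In the rest of the introduction $K_1$ and $K_2$ are knots in $S^3$, and for these we compute $d$ exactly. Recall the invariants $V_s(K)$ of \cite{NW}. In terms of them, $d(M_k)$ is $-2V_0(K_k)$, $0$ or $2V_0(-K_k)$ according as $n_k$ is positive, zero or negative. It is shown in \cite[Proposition 1.2]{KLT} that $d(Y(n_1,n_2))=d(M_1)+d(M_2)$ when $|n_1|,|n_2|\ge2$. We find the exact range of this formula.

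\begin{theorem}\label{thm:additive}
Let $K_1,K_2\subset S^3$. If $n_1n_2\notin\{0,1,2\}$, then
\[
d(Y(n_1,n_2))=d(M_1)+d(M_2).
\]
For every pair with $n_1n_2\in\{0,1,2\}$, there are knots for which this equation fails.
\end{theorem}

Mirroring both knots and negating both $n_k$ reverses the orientation of $Y(n_1,n_2)$. Up to this operation and exchanging the knots, the remaining gluings are $(0,0)$, $(0,-m)$ with $m\ge1$, $(1,2)$ and $(1,1)$. The last is classical: it is $+1$-surgery on $K_1\#K_2$, up to string orientation \cite[Lemma A.1]{Z1}, so $d(Y(1,1))=-2V_0(K_1\#K_2)$.

To treat the others, put $\R=\F[U,U^{-1}]$. Let $C_k=CFK^\infty(K_k)$, with its two filtrations $i_k$ and $j_k$ \cite{OS04}, and let $C=C_1\otimes_\R C_2$. A \emph{generator} of one of these complexes is a homogeneous cycle which is non-zero in homology. We use the subcomplexes
\[
F(\alpha,\beta,\gamma,\delta)=C\{\,i_1+i_2\le\alpha,\ \ j_1+i_2\le\beta,\ \ i_1+j_2\le\gamma,\ \ j_1+j_2\le\delta\,\},
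\]
writing $*$ in place of a bound that is not imposed.

\begin{theorem}\label{thm:exact}
Let $K_1$ and $K_2$ be arbitrary knots in $S^3$.
\begin{enumerate}[(i)]
\item\label{it:splice} The $d$-invariant of the splice $Y(0,0)$ is the largest degree in which there are chains
\[
x_1\in F(0,*,0,*),\quad x_2\in F(0,0,*,*),\quad x_3\in F(*,*,0,-1),\quad x_4\in F(*,0,*,-1)
\]
such that $\p x_1\in F(*,*,*,1)$ and both $x_1+x_2+x_3$ and $x_1+x_2+x_4$ are generators of $C$.
\item\label{it:twisted} For $m\ge1$, the number $d(Y(0,-m))+1$ is the top degree of a non-torsion homology class of the complex $\X(\Omega_m)$ defined in Section~\ref{s:lattice}. This complex has thirteen terms, whatever $m$ and the knots are. Each is a subcomplex of $C$, $C_1$, $C_2$ or $\R$ cut out by filtration inequalities.
\item\label{it:12} The number $d(Y(1,2))$ is the largest degree in which there are generators $x\in F(0,0,0,1)$ and $x'\in F(0,0,1,0)$ of $C$ that are homologous in $F(0,0,*,*)$.
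\end{enumerate}
\end{theorem}

Theorems~\ref{thm:additive} and~\ref{thm:exact} thus give the correction term of every homology sphere glued from two knot exteriors in $S^3$. For the splice, \eqref{eq:KLT} bounds $d$ by the sum of the $V_0$-invariants of the two knots or of their mirrors. The sum can be replaced by the minimum.

\begin{corollary}\label{cor:splice}
Let $Y$ be the splice of two knots $K_1,K_2\subset S^3$.
\begin{enumerate}[(i)]
\item\label{it:min} We have $-2\min\{V_0(K_1),V_0(K_2)\}\le d(Y)\le2\min\{V_0(-K_1),V_0(-K_2)\}$. In particular, if $V_0(K_1)=V_0(-K_1)=0$, then $d(Y)=0$ for every $K_2$.
\item\label{it:L} If $K_2$ is an $L$-space knot, then $d(Y)$ is the largest degree of a generator $x+x'$ of $C_1$ with
\[
x\in C_1\{i\le0,\,j\le0\},\qquad x'\in C_1\{i\le-V_0(K_2)\},\qquad \p x\in C_1\{j\le-V_1(K_2)\}.
\]
\item\label{it:LL} If both are $L$-space knots, then $d(Y)=-2\min\{V_0(K_1),V_0(K_2)\}$.
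\end{enumerate}
\end{corollary}

Two other works should be compared with these results. Hendricks, Stoffregen and Zemke \cite{HSZ} study the involutive invariants of certain gluings of a knot exterior to that of its mirror. Li \cite{Li} studies the $d$-invariants of surgeries on two-component $L$-space links. When both $K_k$ are $L$-space knots, the manifolds in Theorem~\ref{thm:exact} are surgeries of that kind, and we claim no priority for that special case.

\begin{remark}
Theorem~\ref{thm:ineq} comes from surgery on a curve in the gluing torus. For $q=1$ this is the device of \cite{Gordon,KLT}; see also \cite{BS}. Theorem~\ref{thm:exact} rests on the link surgery formula of Manolescu--Ozsv\'ath \cite{MO} and on Zemke's connected sum and grading formulas \cite{Z1,Z3}. We arrange the resulting complex over a planar grid, as in lattice homology \cite{Nem,OSS,Z2}, and then fold the grid onto at most four squares. The reduction of the knot surgery formula to its central part in \cite{NW,HHSZ} is the one-dimensional model for this step. The folding uses that the knots lie in $S^3$. In other homology spheres we obtain only the inequality.
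\end{remark}

\subsection*{Outline}
Section~\ref{s:surgery} contains the proofs of Theorem~\ref{thm:ineq} and of the formula in Theorem~\ref{thm:additive}. In Section~\ref{s:lattice} we build the lattice model, and in Section~\ref{s:folding} we fold it to prove Theorem~\ref{thm:exact} and Corollary~\ref{cor:splice}. Section~\ref{s:examples} gives examples, including those promised in Theorem~\ref{thm:additive}.

\section{$d$-invariants and surgery in the splicing torus}\label{s:surgery}

Let $J$ be a knot in a homology sphere $M$, and let $\Sigma$ generate the second homology of the trace of $q$-surgery on $J$. A $\Spinc$ structure on $M(J;q)$ has label $s$ if it extends over the trace with $\langle c_1,\Sigma\rangle\equiv2s-q\pmod{2q}$. Reversing $\Sigma$ replaces $s$ by $-s$ and does not change $\delta_q(J)$. For $0\le s<q$ we have $d(S^3(O;q),s)=((2s-q)^2-q)/4q$. The trace, turned around and with its orientation reversed, is a negative definite cobordism from $M(J;q)$ to $M$. Hence \cite[Theorem 9.6]{OS03} and the grading shift formula give
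\begin{equation}\label{eq:definite}
d(M(J;q),s)-d(S^3(O;q),s)\le d(M),
\end{equation}
and the left side is an even integer.

\begin{lemma}\label{lem:torus}
Let $Y$ be the splice of $(M_1,J_1)$ and $(M_2,J_2)$, and let $q\ge1$. There is a knot $\gamma\subset Y$ with
\[
Y(\gamma;q)\cong M_1(J_1;q)\,\#\,M_2(J_2;1/q).
\]
The labels of $\Spinc$ structures coming from $\gamma$ and from $J_1$ agree up to sign.
\end{lemma}

\begin{proof}
Let $X_k$, $m_k$, $\ell_k$ be the exterior, meridian and longitude of $J_k$, so that $m_1=\ell_2$ and $\ell_1=m_2$. Let $\gamma$ be the curve $qm_1+\ell_1=m_2+q\ell_2$ in the splicing torus. Surgery on $\gamma$ with the framing given by the torus compresses the torus to a sphere. The result is the connected sum $N$ of the two Dehn fillings along $\gamma$, which is the manifold on the right. The push-offs of $\gamma$ into $X_1$ and $X_2$ are homologous there to $qm_1$ and $m_2=\ell_1$. So their linking number is $q$, and this is the framing.

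The copies of $m_1$ on the two sides of the torus cobound an annulus meeting $\gamma$ once, and the copy in $X_2$ is null-homologous there. So in $N$ the meridian of $\gamma$ is homologous to $\pm m_1$. Let $W$ and $W'$ be the traces of $q$-surgery on $\gamma\subset Y$ and on $J_1\subset M_1\#M_2(J_2;1/q)$, with homology generators $\Sigma$ and $\Sigma'$. In $W\cup_N-W'$, the two cocores and a $2$-chain in $N$ form an integral class $G$. We may orient so that $G\cdot\Sigma=G\cdot\Sigma'=1$. As $\Sigma^2=q$, $(\Sigma')^2=-q$ and $\Sigma\cdot\Sigma'=0$, we have $qG=\Sigma-\Sigma'$ rationally, and so $G^2=0$. Every $\Spinc$ structure on $N$ extends over $W\cup_N-W'$. Since $\langle c_1,G\rangle$ is even, the extension has $\langle c_1,\Sigma\rangle\equiv\langle c_1,\Sigma'\rangle\pmod{2q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
Apply \eqref{eq:definite} to the knot $\gamma$ of Lemma~\ref{lem:torus} and maximize over $s$. By additivity under connected sum,
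\[
d(Y(n_1,n_2))\ge\delta_q(J_1)+d(M_2(J_2;1/q)).
\]
Since $M_2(J_2;1/q)=Y_2(K_2;1/(n_2+q))$, this is the lower bound for $(k,l)=(1,2)$. The other three bounds follow by exchanging the knots and reversing orientation.
\end{proof}

For knots in $S^3$ we use the formula of Ni and Wu \cite[Proposition 1.6]{NW}: for coprime $p,r>0$ and $0\le t<p$,
\begin{equation}\label{eq:NW}
d(S^3(K;p/r),t)=d(S^3(O;p/r),t)-2\max\{V_{\lfloor t/r\rfloor}(K),V_{\lceil(p-t)/r\rceil}(K)\}.
\end{equation}
The sequence $V_s(K)$ is non-increasing and vanishes for large $s$.

\begin{lemma}\label{lem:delta}
Let $K\subset S^3$. Then $\delta_q(K)=-2V_{\lfloor q/2\rfloor}(K)$ for $q\ge1$. If $n\ne0$ and $J$ is the core of $M=S^3(K;1/n)$, then $\delta_2(J)=d(M)$.
\end{lemma}

\begin{proof}
The first claim is \eqref{eq:NW} with $r=1$. For the second, $M(J;2)=S^3(K;2/(2n+1))$. The correction terms of $\mathbb{RP}^3$ are $\pm1/4$, and the two differences in the definition of $\delta_2(J)$ are even integers. These differences are therefore obtained by discarding the lens space term from \eqref{eq:NW}. If $n\ge1$, both equal $-2V_0(K)$. If $n\le-1$, apply \eqref{eq:NW} to $-K$: one equals $2V_0(-K)$, and the other equals $2V_0(-K)$ or $2V_1(-K)$. In both cases the maximum is $d(M)$.
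\end{proof}

\begin{proof}[Proof of the formula in Theorem~\ref{thm:additive}]
Suppose $n_1n_2\notin\{0,1,2\}$. If some $n_l$ is not $-1$ or $-2$, then $n_l+2$ has the same sign as $n_l$. Theorem~\ref{thm:ineq} with $q=2$ and Lemma~\ref{lem:delta} then give $d(Y(n_1,n_2))\ge d(M_1)+d(M_2)$. Otherwise $n_1=n_2=-2$, and $q=1$ gives the same bound. The hypothesis is unchanged by reversing orientation, so the opposite inequality holds too.
\end{proof}

\section{A lattice model for the remaining gluings}\label{s:lattice}

From now on the knots lie in $S^3$. Let $H$ be the positive Hopf link, and form $L=K_1\#H\#K_2$ by tying one knot into each component. By \cite[Lemma A.1]{Z1}, surgery on $L$ with framings $(f_1,f_2)$ is the gluing of the two knot exteriors with
\[
\lambda_1+f_1\mu_1=-\mu_2,\qquad\lambda_2+f_2\mu_2=-\mu_1.
\]
Comparing with \eqref{eq:gluing}, the framings $(m,0)$ give $Y(0,-m)$ and the framings $(2,1)$ give $Y(1,2)$. Fix one of these framings, with $m\ge0$. Let $Y$ be the resulting manifold, and define a weight on $\Z^2$ by
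\[
w(a,b)=f_1\binom a2+ab+f_2\binom b2 .
\]

Filter $\R$ by placing $U^t$ at level $-t$. Since $HF^-(S^3)=\F[U]$, there are degree-preserving maps $\epsilon^0,\epsilon^1\colon C_k\to\R$ which are filtered homotopy equivalences for $i_k$ and for $j_k$ respectively. Each is unique up to filtered homotopy, and they induce the same map on homology. Define a complex
\[
\LL_k=\bigoplus_{a\in\Z}(\R\,p_a\oplus C_k\,e_a),\qquad
\p p_a=0,\qquad \p(xe_a)=(\p x)e_a+\epsilon^0(x)p_a+\epsilon^1(x)p_{a+1},
\]
where $p_a$ has degree $0$ and $e_a$ has degree $1$. We picture $p_a$ over the point $a$ and $xe_a$ over the edge $(a,a+1)$. The homology of $\LL_k$ is $\R$, generated by any $p_a$.

Fix a filtered basis of $C_k$, closed under multiplication by $U^{\pm1}$. The element $U^tp_a$ has \emph{height} $-t$ at $a$. For a basis element $x$, the element $xe_a$ has height $i_k(x)$ at $a$ and height $j_k(x)$ at $a+1$. A \emph{monomial} of $\LL_1\otimes_\R\LL_2$ is a product of two such elements. It lies over an open cell of the unit grid in $\mathbb{R}^2$, and its height at a vertex $(a,b)$ of this cell is the sum of the heights of its factors at $a$ and at $b$. The monomial is \emph{admissible} if at each vertex of its cell its height is at most $w$.

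Let $\X$ be the complex of $\F[U]$-modules whose degree $n$ part consists of all sums, possibly infinite, of admissible monomials of degree $n$. In a fixed degree there are finitely many monomials over each cell, and their heights are bounded independently of the cell. If $\Omega=S\setminus S'$ is a difference of closed subcomplexes $S'\subset S$ of the grid, let $\X(\Omega)$ be the subquotient of $\X$ carried by the cells of $\Omega$. When $S$ is finite, filtering by the dimension of cells gives a spectral sequence
\begin{equation}\label{eq:local}
H_*(S,S';\F)\otimes\R\ \Longrightarrow\ U^{-1}H_*(\X(\Omega)).
\end{equation}
Whenever we use it, $H_*(S,S';\F)$ has rank at most one, so it collapses.

For the framings $(m,0)$ with $m\ge1$, put $c=\lfloor m/2\rfloor$ and
\[
\Omega_m=\Omega_m^+\cup\Omega_m^-,\qquad\Omega_m^+=[0,1)\times[c,c+2),\qquad\Omega_m^-=(-1,0]\times(c-1,c+1].
\]
This region has four squares, seven edges and two vertices. The complex $\X(\Omega_m)$ is the one in Theorem~\ref{thm:exact}\eqref{it:twisted}.

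\begin{proposition}\label{prop:model}
There are $U$-equivariant isomorphisms $HF^-_n(Y)\cong H_{n+\kappa}(\X)$, where $\kappa=1$ for the framings $(m,0)$ and $\kappa=2$ for the framings $(2,1)$.
\end{proposition}

We first state the results on which the proof depends. The link Floer complex of a link $L_1\cup L_2\subset S^3$ is a free complex over $\F[\sU_1,\sV_1,\sU_2,\sV_2]$. Put $U_k=\sU_k\sV_k$, and let $\Lambda$ be the framing matrix.

\begin{enumerate}[(A)]
\item\label{A} \emph{The link surgery formula} (\cite{MO}, in the form given in \cite{Z1,Z2}). For $\varepsilon\in\{0,1\}^2$, let $\mathcal C_\varepsilon(\mathbf s)$ be the part in Alexander grading $\mathbf s$ of the link Floer complex, with $\sV_k$ inverted if $\varepsilon_k=1$. The completed $HF^-$ of the surgery is the homology of the completed product of the $\mathcal C_\varepsilon(\mathbf s)$. The differential is the internal one plus a homogeneous, $U_k$-equivariant map $\Phi^N$ for each non-empty oriented sublink $N$. The map $\Phi^N$ raises $\varepsilon_k$ from $0$ to $1$ for each $L_k$ in $N$. It adds the $k$th row of $\Lambda$ to $\mathbf s$ for each $L_k$ which is negatively oriented in $N$. It factors through the localization that inverts $\sV_k$ for the positively oriented components of $N$ and $\sU_k$ for the negatively oriented ones. If $N$ has one component, it is a homotopy equivalence on this localization. The relation $\p^2=0$ holds separately for each oriented sublink.

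\item\label{B} \emph{The connected sum formula} (\cite[\S\S1.3--1.4]{Z1}; see also \cite[Theorem 3.4]{Z2}). The surgery complex of $K_1\#H\#K_2$ may be replaced by the following one, with $U$ acting as $U_2$. Its $\varepsilon$-term is the tensor product, over the polynomial rings of the two components, of the corresponding terms for $K_1$, $H$ and $K_2$. Each $\Phi^N$ is the tensor product of the corresponding maps, with the identity on $K_k$ if the $k$th component is not in $N$. The terms for the knots may be replaced by homotopy equivalent ones. We take the Alexander grading $s$ part for $K_k$ to be $C_k\{i\le0,j\le s\}$ when $\varepsilon_k=0$ and $\F[U]$ when $\varepsilon_k=1$. The two maps between them are $\epsilon^0$ and $U^s\epsilon^1$.

\item\label{C} \emph{The absolute grading} \cite[Theorem 10.2]{Z3}. On $\mathcal C_\varepsilon(\mathbf s)$ it is
\[
\mathrm{gr}_{\mathbf w}+\tfrac14\big(c_1(\mathfrak z_{\mathbf s})^2-2\chi(W)-3\sigma(W)\big)+2-\varepsilon_1-\varepsilon_2.
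\]
Here $W$ is the surgery cobordism, and $c_1(\mathfrak z_{\mathbf s})$ takes the value $\Lambda_{k1}+\Lambda_{k2}-2s_k$ on the class of the $k$th handle.
\end{enumerate}

The maps for $H$ depend on a choice of arcs in \cite{Z1}. We use nothing about them beyond \eqref{A}, so this choice plays no role.

\begin{proof}[Proof of Proposition~\ref{prop:model}]
The complex $G$ of the positive Hopf link has generators $g_+$ and $g_-$ in Alexander gradings $\pm(\frac12,\frac12)$ and degrees $0$ and $-2$. It has two further generators of odd degree, with boundaries
\[
\sU_1g_++\sV_2g_-\qquad\text{and}\qquad\sU_2g_++\sV_1g_-.
\]
Thus $\p$ is injective on the odd part of $G$. Its cokernel $\bar G=H_*(G)$ is given in Alexander grading $\mathbf s$ by
\[
\bar G(\mathbf s)=U^{h(\mathbf s)}\F[U],\qquad h(\mathbf s)=\max\{0,\ \tfrac12-s_1,\ \tfrac12-s_2,\ -s_1-s_2\}.
\]
Here $U=U_1=U_2$, each $\sV_k$ acts by inclusion, and each $\sU_k$ acts as $U$. In \eqref{B}, replace $G$ and its localizations by their homology. Replace the one-component maps for $H$ by the induced maps, and the two-component maps by zero. Call the result $\bar{\mathcal C}$.

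We first identify $\bar{\mathcal C}$ with $\X$. As $\Lambda$ is unimodular, the formula $\mathbf s(a,b)=(a,b)\Lambda+(\frac12,\frac12)$ is a bijection from $\Z^2$ to the set of Alexander gradings. For $\mathbf s=\mathbf s(a,b)$, the values of $w-w(a,b)$ at $(a+1,b)$, $(a,b+1)$ and $(a+1,b+1)$ are $s_1-\frac12$, $s_2-\frac12$ and $s_1+s_2$. The complex $\bar{\mathcal C}_{00}(\mathbf s)$ is the sum of the modules $x\otimes y\otimes\bar G(s_1-j_1(x),s_2-j_2(y))$, taken over basis elements with $i_1(x)=i_2(y)=0$. By the formula for $h$,
\[
\bar{\mathcal C}_{00}(\mathbf s)=F(0,\ s_1-\tfrac12,\ s_2-\tfrac12,\ s_1+s_2).
\]
Multiplication by $U^{-w(a,b)}$ identifies this with the part of $\X$ over the square with lower left corner $(a,b)$. In the same way $\bar{\mathcal C}_{10}(\mathbf s)$, $\bar{\mathcal C}_{01}(\mathbf s)$ and $\bar{\mathcal C}_{11}(\mathbf s)$ become the parts over the left edge, the bottom edge and the corner.

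The covector $c_1(\mathfrak z_{\mathbf s})$ is $(f_1,f_2)-2(a,b)\Lambda$. A direct calculation gives
\[
\tfrac14\big(c_1(\mathfrak z_{\mathbf s})^2-2\chi(W)-3\sigma(W)\big)=2w(a,b)-\kappa,
\]
so the gradings match as claimed. Each induced map for $H$ is a non-zero homogeneous map between copies of $\F[U]$, hence a power of $U$. So the maps of $\bar{\mathcal C}$ are $\epsilon^0$ or $\epsilon^1$ on one factor, times a power of $U$, and this power is trivial under our identifications for degree reasons. In particular $\bar{\mathcal C}$ is a complex. In each degree it agrees with $\X$.

It remains to compare $\bar{\mathcal C}$ with the complex $\mathcal C$ of \eqref{B}. Let $Q\colon\mathcal C\to\bar{\mathcal C}$ be induced by the projection $G\to\bar G$, which kills the odd part. Each term of $\mathcal C$ is the mapping cone of an injective chain map, namely the one induced by $\p\colon G_{\rm odd}\to G_{\rm even}$. Since $Q$ is the projection to the cokernel, it is a quasi-isomorphism on each term. It commutes with the one-component maps, because those for $H$ preserve parity.

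The two-component maps are removed by a parity argument, as in \cite{Liu}. For such an $N$, consider $Q\Phi^N$ on $\mathcal C_{00}(\mathbf s)$. It is a chain map, because the two composites of one-component maps agree in $\bar{\mathcal C}$. It has odd degree, and its target is a copy of $\F[U]$ in even degrees. It factors through a localization of $\mathcal C_{00}(\mathbf s)$ in which one of $\sU_k,\sV_k$ is inverted for each $k$. That localization is free over $\F[U_2]$ with homology $\F[U]$ in even degrees, so it is homotopy equivalent to $\F[U]$. Hence $Q\Phi^N=\eta^N\p$ for some $\F[U_2]$-linear map $\eta^N$. Now $Q+\sum_N\eta^N$ is a chain map $\mathcal C\to\bar{\mathcal C}$. It respects the three-step filtration by $\varepsilon_1+\varepsilon_2$ and is a quasi-isomorphism on the associated graded complexes, so it is a quasi-isomorphism.
\end{proof}

\section{Folding the lattice}\label{s:folding}

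We begin with the maps used to move chains around the grid. The complex $C_k$ has a degree-preserving homotopy equivalence $\iota$ which exchanges its two filtrations \cite[\S3.5]{OS04}. By the uniqueness of $\epsilon^0$ and $\epsilon^1$,
\[
\epsilon^1\iota+\epsilon^0=h^0\p,\qquad\epsilon^0\iota+\epsilon^1=h^1\p,
\]
where $h^0$ is $i_k$-filtered and $h^1$ is $j_k$-filtered. A \emph{fold} is a map $\phi\colon\Z\to\Z$ with $|\phi(a+1)-\phi(a)|=1$ for all $a$. It acts on $\LL_k$ by $\phi(p_a)=p_{\phi(a)}$ and
\[
\phi(xe_a)=\begin{cases}
xe_{\phi(a)}&\text{if }\phi(a+1)>\phi(a),\\
(\iota x)e_{\phi(a+1)}+h^0(x)p_{\phi(a)}+h^1(x)p_{\phi(a+1)}&\text{if }\phi(a+1)<\phi(a).
\end{cases}
\]
This is a chain map which induces the identity on homology, and it does not raise heights. So for two folds $\phi$ and $\psi$ we have the following rule.
\begin{quote}
If $w(\phi(a),\psi(b))\ge w(a,b)$ at all vertices of a cell, then $\phi\otimes\psi$ takes admissible monomials over that cell to sums of admissible monomials.
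\end{quote}
We never need the action to respect composition of folds. The main examples are
\[
R_c(a)=2c-a,\qquad P_c^+(a)=c+|a-c|,\qquad P_c^-(a)=c-|a-c|.
\]
On any one edge, the two maps $P_c^\pm$ are the identity and $R_c$ in some order. Therefore
\begin{equation}\label{eq:four}
P_c^++P_c^-=1+R_c\qquad\text{on }\LL_k.
\end{equation}

We also need to \emph{unfold}. Let $\phi_{c,t}$ be the parity-preserving isometry of $\Z$ which takes $[c,c+1]$ to $[c+t,c+t+1]$. The sum $\sum_{t\ge0}\phi_{c,t}$ is a chain map from chains over $[c,c+1]$ to locally finite chains over $[c,\infty)$. It fixes $p_c$ and kills $p_{c+1}$, since the other terms cancel in pairs. Extend it by the identity to a chain map $T_c^+$ on chains over $(-\infty,c+1]$. Each of its terms moves vertices weakly upward. Symmetrically, $T_c^-$ is defined over $[c-1,\infty)$. It is the identity over $[c,\infty)$, it kills $p_{c-1}$, and its terms move vertices weakly downward.

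Our first lemma translates small regions into the language of Theorem~\ref{thm:exact}. Suppose $\Omega\subset[0,1]\times[-1,1]$. Attach to the vertex $(a,b)$ the inequality $\xi_1+\xi_2\le w(a,b)$. Here $\xi_1$ is $i_1$ for $a=0$ and $j_1$ for $a=1$, while $\xi_2$ is $i_2$ for $b=0$ and $j_2$ for $b=\pm1$. Let $\D(\Omega)$ have one summand for each cell of $\Omega$: the subcomplex of $C$ defined by the inequalities at the vertices of the cell, with degree raised by the dimension of the cell. Its differential is that of $C$ plus the inclusions into the summands of the codimension one faces in $\Omega$.

\begin{lemma}\label{lem:D}
The complexes $\D(\Omega)$ and $\X(\Omega)$ are quasi-isomorphic.
\end{lemma}

\begin{proof}
Map $x\in C_k$ into $\LL_k$ as follows. Over the vertex $0$ send it to $\epsilon^0(x)p_0$, and over $\pm1$ to $\epsilon^1(x)p_{\pm1}$. Over $(0,1)$ send it to $xe_0$, and over $(-1,0)$ to $R_0(xe_0)$. The tensor products of these maps define a chain map $\D(\Omega)\to\X(\Omega)$, filtered by the dimension of cells. On the summand of each cell it induces a homotopy equivalence, because $\epsilon^0$, $\epsilon^1$ and $\iota$ are equivalences for the relevant filtrations.
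\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}\eqref{it:12}]
Here $w(a,b)=\binom a2+\binom{a+b}2$. Let $\Omega=(0,1)\times(-1,1)$. All four zeros of $w$ are vertices of $\bar\Omega$, and $w=1$ at its other two vertices, $(1,1)$ and $(0,-1)$. Thus $w\le1$ on $\bar\Omega$ and $w\ge1$ outside it.

Unfold in the first variable by $\sum_{t\in\Z}\phi_{0,t}$, which kills $p_0$ and $p_1$. Unfold in the second by $T_0^+$ over $[0,1]$ and $T_0^-$ over $[-1,0]$. Every term either fixes a given vertex of $\bar\Omega$ or moves it out of $\bar\Omega$, so admissibility is preserved. Chains over the boundary of the rectangle are killed. We obtain a chain map $\X(\Omega)\to\X$, and it is a section of the quotient map $\X\to\X(\Omega)$. Both homologies have rank one over $\F[U]$, by \eqref{eq:local} and Proposition~\ref{prop:model}. So their top non-torsion degrees agree, and both equal $d(Y)+2$.

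Finally, $\D(\Omega)$ is the cone of $F(0,0,0,1)\oplus F(0,0,1,0)\to F(0,0,*,*)$. A cycle of degree $n+2$ consists of two cycles $x,x'$ of degree $n$ and a null-homology of $x+x'$. It is non-torsion exactly when $x$ is a generator of $C$.
\end{proof}

For the rest of the section the framings are $(m,0)$ with $m\ge0$, so that
\[
w(a,b)=ab+m\binom a2.
\]
A \emph{right chain} is a homogeneous element of $\X$ supported in $a\ge0$ whose support on the line $a=0$ is bounded below. A \emph{left chain} is one supported in $a\le0$ whose support on that line is bounded above. A \emph{seam} is a chain $y=\p z_R=\p z_L$, where $z_R$ is a right chain and $z_L$ is a left chain. A seam lies over the line $a=0$. Since $w(1,b)=b$ and $w(-1,b)=m-b$, the support of $z_R$ in the column $0<a<1$ is bounded below, and that of $z_L$ in $-1<a<0$ is bounded above. Hence a seam is a finite chain, and it defines a cycle in $p_0\otimes\LL_2\cong\LL_2$. We call a finite cycle over the line \emph{essential} if it is non-zero in $H_*(\LL_2)=\R$. Folds of the second variable preserve this property.

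\begin{lemma}\label{lem:seam}
The largest degree of an essential seam is $d(Y)$.
\end{lemma}

\begin{proof}
Any homogeneous $z\in\X$ can be written as $z_R+z_L$, uniquely up to adding a finite chain over the line $a=0$ to both terms. If $z$ is a cycle, then $\p z_R$ is a seam, and all seams arise in this way. If $z=\p u$, we may take $z_R=\p u_R$, and the seam is zero. So $z\mapsto[\p z_R]$ defines an $\F[U]$-linear map $\pi\colon H_{*+1}(\X)\to\R$.

This map is non-zero. Indeed, if $x\in C_2\{i\le0,j\le0\}$ is a generator, then $\sum_bp_0\otimes xe_b$ is a cycle with seam $\epsilon^0(x)\,p_0\otimes p_0$. By Proposition~\ref{prop:model}, $H_*(\X)$ modulo torsion is $\F[U]$. Therefore the kernel of $\pi$ is exactly the torsion, and the lemma follows.
\end{proof}

The next lemma is the key step. Folding upward is allowed on the right and folding downward on the left, but these do not agree on the seam. Identity \eqref{eq:four} repairs the mismatch.

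\begin{lemma}\label{lem:center}
Let $c\in\Z$ satisfy $c\le m/2\le c+1$, and let $E=\{0\}\times[c,c+1]$. There is an essential seam $y=\p z_R=\p z_L$ of degree $d(Y)$, supported in $E$, such that $z_R$ is supported in $b\ge c$ and $z_L$ is supported in $b\le c+1$.
\end{lemma}

\begin{proof}
Start with any essential seam $y=\p z_R=\p z_L$ of degree $d(Y)$, and put
\[
z_R'=(1\otimes P_c^+)z_R,\qquad z_L'=z_L+(1\otimes P_c^-)z_L+(R_0\otimes R_c)z_R.
\]
The weight is non-decreasing in $b$ for $a\ge0$ and non-increasing in $b$ for $a\le0$. Also
\begin{equation}\label{eq:rotate}
w(-a,2c-b)-w(a,b)=a(m-2c),
\end{equation}
which is non-negative for $a\ge0$. So $z_R'$ is a right chain and $z_L'$ is a left chain. By \eqref{eq:four}, both have boundary $(1\otimes P_c^+)y$, which is thus an essential seam.

Now exchange left and right, and use \eqref{eq:rotate} with $c+1$ in place of $c$ and $a\le0$. The same argument shows that $1\otimes P_{c+1}^-$ takes essential seams to essential seams. If a seam is supported in $c-N\le b\le c+1+N$ with $N\ge1$, then applying these two operations in turn lowers $N$ by one. So we may assume that $y$ is supported in $E$. Finally, apply $1\otimes P_c^+$ to $z_R$ and $1\otimes P_{c+1}^-$ to $z_L$. Both maps fix $y$.
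\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}\eqref{it:twisted}]
Let $c=\lfloor m/2\rfloor$. The complexes $\X(\Omega_m^\pm)$ are subcomplexes of $\X(\Omega_m)$ which span it and intersect in $\X(E)$. By \eqref{eq:local}, they become acyclic when $U$ is inverted. By Mayer--Vietoris, $\X(\Omega_m)$ has a non-torsion class in degree $n+1$ if and only if some essential cycle $y\in\X(E)$ of degree $n$ bounds in both $\X(\Omega_m^+)$ and $\X(\Omega_m^-)$.

Such a $y$ exists for $n=d(Y)$. To see this, take the chains of Lemma~\ref{lem:center} and restrict them to $\Omega_m^+$ and $\Omega_m^-$. These regions are open in the quadrants $\{a\ge0,b\ge c\}$ and $\{a\le0,b\le c+1\}$, so restriction is a chain map.

Conversely, we show that every such $y$ is a seam. On the first quadrant $w$ is non-decreasing in $b$, and $w(a+1,b)-w(a,b)=b+ma\ge0$. So $T_0^+\otimes T_{c+1}^+$ is a chain map from $\X(\Omega_m^+)$ to right chains. On the second quadrant $w$ is non-increasing in $b$, and
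\[
w(a-1,b)-w(a,b)=m(1-a)-b\ge m-c-1\ge0,
\]
where we use $m\ge1$. So $T_0^-\otimes T_c^-$ is a chain map from $\X(\Omega_m^-)$ to left chains. Both maps fix $y$. Hence $y$ is an essential seam, and $n\le d(Y)$ by Lemma~\ref{lem:seam}.
\end{proof}

The last inequality on $w$ fails for the splice, which needs a separate argument.

\begin{lemma}\label{lem:splice}
Let $m=0$, and put
\[
S=[0,1]\times[-1,1],\qquad E=\{0\}\times[-1,0],\qquad Z=(\{1\}\times[0,1])\cup([0,1]\times\{1\}).
\]
Then $d(Y)$ is the largest degree of an essential cycle $y\in\X(E)$ which bounds in $\X(S\setminus Z)$.
\end{lemma}

\begin{proof}
Recall that $w=ab$. Take $y$ and $z_R$ from Lemma~\ref{lem:center} with $c=-1$. Let $z_0$ be the part of $z_R$ over $S$, and let $u$ be the part over $(1,\infty)\times[-1,0)$. The chain $u$ is finite, because $w(a,-1)=-a$. Since $\p z_R=y$, we have $\p u=t+t'$, where $t$ lies over $\{1\}\times[-1,0)$ and $t'$ lies over the line $b=0$. For the same reason $\p z_0=y+t$ modulo chains over $Z$.

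Let $\phi\colon\Z\to\{0,1\}$ be reduction modulo $2$, and put
\[
u'=(\phi\otimes1)u,\qquad u''=(1\otimes R_0)u'.
\]
These chains lie over $S$. They are admissible because $ab\le\phi(a)b$ for $a\ge1,b\le0$, and $ab\le-ab$ for $a\ge0,b\le0$. We have
\[
\p u'=t+(\phi\otimes1)t',\qquad\p u''=(1\otimes R_0)t+(\phi\otimes1)t',
\]
and $(1\otimes R_0)t$ lies over $Z$. So $\p(z_0+u'+u'')=y$ in $\X(S\setminus Z)$.

Conversely, suppose that $y\in\X(E)$ is essential, and that $z\in\X(S)$ has $\p z=y$ modulo chains over $Z$. Define
\[
z_1=(1\otimes T_0^+)z,\qquad z_2=(1\otimes P_0^+)z_1,\qquad z_3=(T_0^+\otimes1)z_2.
\]
These are right chains. For $z_1$ and $z_2$ this holds because $w$ is non-decreasing in $b$ for $a\ge0$. For $z_3$ it holds because $z_2$ lies in $b\ge0$, where $w$ is non-decreasing in $a$. Put $\bar y=(1\otimes R_0)y$. For some chain $t_1$ over $\{1\}\times[0,\infty)$,
\[
\p z_1=y+t_1,\qquad\p z_2=\bar y+t_1,\qquad\p z_3=\bar y.
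\]
Thus $z_1+z_2+z_3$ has boundary $y$. Since $w(-a,-b)=w(a,b)$, its image under $R_0\otimes R_0$ is a left chain, with boundary $\bar y$. So $\bar y$ is an essential seam, and its degree is at most $d(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}\eqref{it:splice}]
Let $\Omega=S\setminus(Z\cup E)$. By \eqref{eq:local}, $\X(S\setminus Z)$ becomes acyclic when $U$ is inverted. The exact sequence of the subcomplex $\X(E)$, with Lemmas~\ref{lem:splice} and~\ref{lem:D}, shows that $d(Y)+1$ is the top non-torsion degree of $H_*(\D(\Omega))$. The seven summands of $\D(\Omega)$ are as follows.
\[
\begin{array}{lll@{\qquad\qquad}lll}
\text{cell}&\text{summand}&\text{element}&\text{cell}&\text{summand}&\text{element}\\\hline
(0,1)\times(0,1)&F(0,0,0,1)&\sigma_+&\{0\}\times(0,1)&F(0,*,0,*)&x_1\\
(0,1)\times(-1,0)&F(0,0,0,-1)&\sigma_-&(0,1)\times\{0\}&F(0,0,*,*)&x_2\\
\{1\}\times\{-1\}&F(*,*,*,-1)&\omega&(0,1)\times\{-1\}&F(*,*,0,-1)&x_3\\
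&&&\{1\}\times(-1,0)&F(*,0,*,-1)&x_4
\end{array}
\]
In an element of degree $n+1$, the $x_r$ have degree $n$ in $C$. The element is a cycle when
\begin{equation}\label{eq:cycle}
\p x_1=\sigma_+,\qquad\p x_2=\sigma_++\sigma_-,\qquad\p x_3=\p x_4=\sigma_-,\qquad\p\omega=x_3+x_4.
\end{equation}
Sending an element to $x_1+x_2+x_3$ defines a chain map to $C$. It is non-zero on homology, as one sees by taking $x_1$ to be a generator and the other entries to be zero. Since $H_*(\D(\Omega))$ has rank one, a cycle is non-torsion exactly when $x_1+x_2+x_3$ is a generator. A non-torsion cycle therefore gives chains as in the theorem.

Conversely, given such chains, put $\sigma_+=\p x_1=\p x_2+\p x_4$ and $\sigma_-=\p x_3=\p x_4=\p x_1+\p x_2$. These expressions, with the hypothesis on $\p x_1$, show that $\sigma_+\in F(0,0,0,1)$ and $\sigma_-\in F(0,0,0,-1)$. The cycle $x_3+x_4$ is a sum of two generators of the same degree, so it bounds in $C$. It then bounds in $F(*,*,*,-1)$, whose homology is a copy of $\F[U]$ and injects into $H_*(C)$. This provides $\omega$, and \eqref{eq:cycle} holds.
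\end{proof}

Recall from \cite{OS05} that the complex $C_k$ of an $L$-space knot is a staircase. It is generated over $\R$ in degrees $0$ and $1$, and $\p$ is injective on the odd part. We may take both $\epsilon^0$ and $\epsilon^1$ to be the map $\epsilon$ which sends each basis element of degree $0$ to $1$. This map takes $C_k\{i\le p,j\le q\}$ quasi-isomorphically onto $U^{V_{q-p}-p}\F[U]$.

\begin{proof}[Proof of Corollary~\ref{cor:splice}]
\eqref{it:min} Take $q$ large in Theorem~\ref{thm:ineq}. Then $\delta_{\pm q}(K_k)=0$ by Lemma~\ref{lem:delta}, and the bounds become $-2V_0(K_l)\le d(Y)\le2V_0(-K_l)$ for $l=1,2$.

\eqref{it:L} Write $v_s=V_s(K_2)$, so that $v_1\le v_0\le v_1+1$. Each summand of the complex $\D(\Omega)$ above is the cone of an injective chain map, induced by the differential of $C_2$. So $1\otimes\epsilon$ maps it quasi-isomorphically onto its image in $C_1$, and we may replace every summand by its image.

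A basis element of $C_1$ at level $(i,j)$ is in the image of $F(0,0,0,1)$ exactly when $C_2$ has a basis element of degree $0$ with $i_2\le\min(-i,-j)$ and $j_2\le\min(-i,1-j)$. This means $i\le-v_0$ if $j\le i$, and $j\le-v_1$ if $j>i$. Hence the image is $C_1\{i\le-v_0,\,j\le-v_1\}$. In the same way, the summands containing $x_1$, $x_2$ and $x_3$ have images
\[
C_1\{i\le-v_0\},\qquad C_1\{i\le0,\,j\le0\},\qquad C_1\{i\le0,\,j\le-1\}.
\]
A non-torsion solution of \eqref{eq:cycle} now gives $x=x_2+x_3$ and $x'=x_1$ as required. Conversely, given $x$ and $x'$, take $x_1=x'$, $x_2=x$, $\sigma_+=\p x=\p x'$, and all other entries zero.

\eqref{it:LL} Now every chain of even degree in $C_1$ is a cycle, so in \eqref{it:L} one of $x$ and $x'$ is a generator. Its degree is at most $-2V_0(K_1)$ or $-2V_0(K_2)$ respectively. The lower bound is \eqref{it:min}.
\end{proof}

\section{Examples}\label{s:examples}

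Let $K_1=K_2=T_{2,4r+1}$, so that $V_0=r$. For the splice, \eqref{eq:KLT} gives only $-4r\le d\le0$. Corollary~\ref{cor:splice} gives $d=-2r$, and so both of the earlier bounds can be arbitrarily far from the true value.

Next let $K_1$ be any knot and let $K_2=T_{2,3}$, so that $V_0(K_2)=1$ and $V_1(K_2)=0$. The $d$-invariant of the splice is $0$ or $-2$. By Corollary~\ref{cor:splice}\eqref{it:L}, it is $0$ exactly when $C_1\{i\le0,j\le0\}+C_1\{i\le-1\}$ contains a generator of degree $0$, that is, when $\tau(K_1)\le0$. This splice is $+1$-surgery on the positive untwisted Whitehead double of $K_1$, and the answer agrees with Hedden's calculation for such doubles \cite{Hed}.

For two $L$-space knots and any $m\ge0$, we claim that
\begin{equation}\label{eq:twistedL}
d(Y(0,-m))=-2\min\{V_{\lfloor m/2\rfloor}(K_1),\,V_0(K_2)\}.
\end{equation}
The case $m=0$ is Corollary~\ref{cor:splice}\eqref{it:LL}, so let $m\ge1$. Theorem~\ref{thm:ineq} with $k=1$ gives the lower bound $-2V_{\lfloor m/2\rfloor}(K_1)$ for $q=m$, and the lower bound $-2V_0(K_2)$ for large $q$. For the upper bound, apply $\epsilon$ in both factors to a non-torsion cycle of degree $n+1$ in $\X(\Omega_m)$. The result is a non-zero cellular $1$-cycle of $\Omega_m$, with coefficients of degree $n$ in $\R$. If it uses a vertical edge, then $n\le-2V_0(K_2)$. If not, it uses both horizontal edges at some height $b$. Then $n\le-2V_b(K_1)$ and $n\le-2V_{m-b}(K_1)$, and one of $b$ and $m-b$ is at most $\lfloor m/2\rfloor$. This proves \eqref{eq:twistedL}.

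\begin{proof}[Proof of the last sentence of Theorem~\ref{thm:additive}]
By symmetry it is enough to consider $(0,-m)$ with $m\ge0$, $(1,1)$ and $(1,2)$. For $(0,-m)$, take $K_1=T_{2,2m+3}$ and $K_2=T_{2,3}$. Then $d(M_1)+d(M_2)=0$, while \eqref{eq:twistedL} gives $d=-2$.

In the other two cases take $K_1=K_2=T_{2,3}$, so that $d(M_1)+d(M_2)=-4$. First, $d(Y(1,1))=-2V_0(T_{2,3}\#T_{2,3})=-2$. Second, the trefoil complex has generators $\mathbf a$ and $\mathbf b$ of degree $0$ at levels $(0,1)$ and $(1,0)$, and an element $\mathbf c$ at level $(1,1)$ with $\p\mathbf c=\mathbf a+\mathbf b$. The generators
\[
U\mathbf a\otimes\mathbf a\in F(0,0,0,1)\qquad\text{and}\qquad U\mathbf b\otimes\mathbf a\in F(0,0,1,0)
\]
differ by the boundary of $U\mathbf c\otimes\mathbf a\in F(0,0,*,*)$. So $d(Y(1,2))\ge-2$ by Theorem~\ref{thm:exact}\eqref{it:12}, and equality holds by \eqref{eq:KLT}.
\end{proof}

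\end{document}
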